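\documentclass[reqno,oneside,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\setenumerate{label={\normalfont (\roman*)}}
\let\sm=\setminus
\newcommand{\se}{\subseteq}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainresult}{Theorem}
\newtheorem{mainconjecture}[mainresult]{Conjecture}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{cproof}{\noindent\textit{Proof of Claim.}}{\hfill$\diamondsuit$\medskip}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Treeability through excluded minors]{Treeability of Borel graphs\\ through excluded minors}
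\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Locally finite Borel graphs of bounded tree-width are treeable.
It has been open whether it suffices to exclude the infinite half-grid as a minor, that is, to forbid thick ends.
We show that it does, even when infinite degrees are allowed.
Combining this with a greedy decomposition into internally 4-connected torsos, we prove that every locally finite Borel graph with no infinite clique minor has the same components as a planar Borel graph.
If its components are one-ended, or just accessible, then it is measure treeable.
\end{abstract}
\maketitle

\section{Introduction}

Treeability is to countable Borel equivalence relations what freeness is to groups~\cite{JKL}.
In the presence of an invariant probability measure, it allows one to compute the cost~\cite{Gaboriau} and it implies soficity~\cite{ElekLippner}.
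Every single component of a Borel graph has a spanning tree; the difficulty is to choose trees on all components at once.
Which excluded minors make this possible?

Throughout, a \emph{Borel graph} is a graph with countable degrees whose vertex set is a standard Borel space and whose edge relation is Borel.
It is \emph{treeable} if it has the same components, as vertex sets, as some acyclic Borel graph.
It is \emph{measure treeable} if for every Borel probability measure it is treeable on a conull Borel union of components.
It is \emph{planar}, or excludes a minor, if this holds for each component.

Two natural cases of our question have remained open.
The first concerns grids.
The \emph{half-grid} is the square grid on $\Z\times\N$.
By a theorem of Halin~\cite{Halin}, a graph has a half-grid minor if and only if it has a \emph{thick} end, one with infinitely many disjoint rays.
Jard\'on-S\'anchez~\cite{JS} left open whether locally finite Borel graphs without thick ends are treeable; see the discussion of his Question~15.
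We prove this, with no assumption on the degrees.

\begin{mainresult}\label{mainGrid}
Every Borel graph with no half-grid minor is treeable.
\end{mainresult}

The second case concerns cliques.
One-ended locally finite planar Borel graphs are measure treeable~\cite{CGMT,JS}.
For one-ended unimodular graphs that exclude an arbitrary finite minor, Sol\'e-Pi~\cite{SolePi} obtained soficity, but treeability was not known; see~\cite[\S1]{Ishikura}.
We show that excluding the infinite clique~$K_{\aleph_0}$, and hence excluding any countable graph, is as good as planarity.

\begin{mainresult}\label{mainClique}
Every locally finite Borel graph with no $K_{\aleph_0}$ minor has the same components as some planar Borel graph.
\end{mainresult}

A connected locally finite graph is \emph{accessible} if there is $n\in\N$ such that any two of its ends can be separated by at most $n$ edges.
In particular, one-ended graphs are accessible.

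\begin{mainresult}\label{mainAccessible}
Every locally finite Borel graph with accessible components and no $K_{\aleph_0}$ minor is measure treeable.
\end{mainresult}

The planar graph in Theorem~\ref{mainClique} may have infinite degrees. We expect that they can be allowed in the hypothesis too.

\begin{mainconjecture}
Theorem~\ref{mainClique} holds without local finiteness.
\end{mainconjecture}

The bridge from Theorem~\ref{mainGrid} to Theorems~\ref{mainClique} and~\ref{mainAccessible} is the idea with which Carmesin and Kurkofka~\cite{CK} characterised 4-tangles in finite graphs.
They cut greedily along 3-separations, accepting only cuts that keep all torsos minors of the graph, and they show that the large torsos end up internally 4-connected.
Their decomposition is not canonical.
For us this does no harm, because a greedy construction can be scheduled by a Borel colouring; see Theorem~\ref{greedy}.
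Internal 4-connectedness then forces every non-planar torso to contract to a graph with no half-grid minor.

\subsection*{Related work.}

Chen, Poulin, Tao and Tserunyan~\cite{CPTT}, and independently Jard\'on-S\'anchez~\cite{JS}, proved that locally finite Borel graphs of bounded tree-width are treeable.
Jard\'on-S\'anchez also treats those locally finite graphs without thick ends that have a suitable Borel tree-decomposition into parts with at most one end.
Theorem~\ref{mainGrid} contains these results.
Its proof follows the route of~\cite{CPTT} from walls via median graphs to trees, and uses their theorem on median graphs.
What we add is a family of walls that works without a bound on the size of separators and without local finiteness.

For planar graphs, treeability was established in increasing generality by Angel, Hutchcroft, Nachmias and Ray~\cite{AHNR}, Tim\'ar~\cite{Timar}, Conley, Gaboriau, Marks and Tucker-Drob~\cite{CGMT}, and Jard\'on-S\'anchez~\cite{JS}.
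The last of these results is the planar case of Theorem~\ref{mainAccessible}, and we use it; this is the only reason for assuming accessibility.
Assembling trees along a Borel tree-decomposition is also a method of~\cite{JS}.
Theorem~\ref{mainAccessible} strengthens Sol\'e-Pi's one-ended theorem in three ways: it gives treeability, it needs no invariant measure, and it permits arbitrarily large finite clique minors.

Theorem~\ref{mainClique} has a counterpart for quasi-transitive graphs, due to Thomassen~\cite{Thomassen} in the one-ended case and to Esperet, Giocanti and Legrand-Duchesne~\cite{EGL} in general.
The latter build on Grohe's quasi-4-connected components~\cite{Grohe}, which precede~\cite{CK}.
The idea of collecting crosses and jumps over a half-grid to build an infinite clique, which we use in Proposition~\ref{cliqueFromGrid}, goes back to~\cite{Thomassen}.
Our components need not have any automorphisms, and their non-planar parts are only treeable rather than of finite tree-width.
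\medskip

We proceed in four steps.
Section~\ref{sec:cliques} finds infinite clique minors in internally 4-connected graphs.
Section~\ref{sec:greedy} carries out the greedy decomposition.
Section~\ref{sec:thin} contains the proof of Theorem~\ref{mainGrid}, and Section~\ref{sec:planar} derives Theorems~\ref{mainClique} and~\ref{mainAccessible}.

\section{Cliques from half-grids}\label{sec:cliques}

Our graph-theoretic notation is that of~\cite{Diestel}.
A vertex set is \emph{connected} if it induces a connected subgraph.
A countable graph is \emph{planar} if all its finite subgraphs are.
An infinite graph is \emph{internally 4-connected} if it is 3-connected and every separation $\{A,B\}$ of order three with $A\sm B\neq\emptyset\neq B\sm A$ has a side that induces a claw~$K_{1,3}$.
If such a graph $H$ is locally finite, then it has the following property:
\begin{equation}\label{star}
\begin{minipage}{0.8\textwidth}
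for every set $S$ of at most three vertices, $H-S$ consists of one infinite component and at most one further vertex.
\end{minipage}\tag{$*$}
\end{equation}

\subsection{Crosses}

Let $J$ be a graph with four distinct vertices $z_1,\dots,z_4$, its \emph{roots}.
A \emph{cross} is a pair of disjoint paths, one from $z_1$ to $z_3$ and one from $z_2$ to~$z_4$.
We need this form of the two paths theorem.

\begin{lemma}[{\cite[(2.4)]{RST}}]\label{twoPaths}
If $J$ is finite and non-planar and has no cross, then it has a separation $(A,B)$ of order at most three such that all roots lie in $A$ and $|B\sm A|\ge 2$.
\end{lemma}

\begin{lemma}\label{crossLemma}
Let $J$ be countable and locally finite, with a finite non-planar subgraph~$K$.
Assume that, for every set $S$ of at most three vertices, the components of $J-S$ that meet $K$ and contain no root have at most one vertex in total.
Then $J$ has a cross.
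\end{lemma}
\begin{proof}
First let $J$ be finite, and apply induction on~$|J|$.
We may assume that Lemma~\ref{twoPaths} gives a separation $(A,B)$.
By our assumption, some component $D$ of $J[B\sm A]$ avoids~$K$.
Obtain $J'$ from $J-D$ by making $N(D)$ a clique.

We check the assumption for~$J'$. Let $S\se V(J')$ with $|S|\le 3$.
A vertex $u$ of $K$ that lies in a rootless component of $J'-S$ also lies in a rootless component of $J-S$.
So there is at most one such~$u$, and it satisfies $N_J(u)\se S$.
Then $u\notin N(D)$, so $u$ is isolated in $J'-S$, as required.

By induction $J'$ has a cross, and we choose its paths induced.
As $|N(D)|\le 3$, the two paths together use at most one edge of the clique on~$N(D)$.
Rerouting this edge through $D$ gives a cross in~$J$.

Now let $J$ be infinite. Exhaust it by finite subgraphs $J_0\se J_1\se\cdots$ that contain the roots, $K$, and all edges incident with~$K$.
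It suffices to show that some $J_r$ satisfies the assumption.
If not, then for every $r$ there are a set $S_r$ of size at most three and two vertices $u,u'$ in rootless components of $J_r-S_r$, where $u\in K$ and $u'$ lies in $K$ or is adjacent to~$u$.
Along a subsequence, $u$ and $u'$ are constant and $S_r$ converges pointwise to a set~$S$.
Every path in $J-S$ lies in $J_r-S_r$ for large~$r$.
So $u$ and $u'$ lie in rootless components of $J-S$ that meet~$K$, a contradiction.
\end{proof}

\subsection{Wirings}

\begin{proposition}\label{cliqueFromGrid}
Let $H$ be locally finite and internally 4-connected.
If $H$ contains a model of the half-grid in which every branch set induces a non-planar graph, then $H$ has a $K_{\aleph_0}$ minor.
\end{proposition}
\begin{proof}
By shrinking the branch sets $\beta_u$ ($u\in\Z\times\N$) we may assume that they are finite.
Write $\beta(R):=\bigcup_{u\in R}\beta_u$, and write $\beta_{>y}$ for the union of the branch sets in the rows above row~$y$.
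Distances in $\Z\times\N$ are taken in the maximum norm.

A \emph{wiring} at \emph{height} $y$ consists of disjoint finite connected sets $W_1,\dots,W_n$ that avoid $\beta_{>y}$, the \emph{wires}, together with distinct \emph{positions} $x_1,\dots,x_n\in\Z$ such that $\beta_{(x_i,y)}\se W_i$.
The positions order the wires from left to right.
We \emph{extend} a wiring by enlarging its wires so as to obtain a wiring at a greater height.
For example, all wires can go straight up.

Using only the branch sets of the next $n$ rows, we can also \emph{shift} the wires to any new positions in the same order.
Indeed, let one wire walk sideways in each row: first those that move right, beginning with the rightmost, and then those that move left, beginning with the leftmost.

Let $n\ge 2$, and let $W_i$ be the wire immediately to the left of~$W_j$.
Our aim is to find an extension that \emph{swaps} these two wires and otherwise keeps the order.
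A \emph{jump} is a $\beta_u$--$\beta_v$ path with no inner vertex in $\beta_{>y}$ or in a wire, where $u$ and $v$ lie above row $y+n$ and have distance at least~$n$.

\begin{claim}\label{jumpClaim}
If the wiring has a jump, then $W_i$ and $W_j$ can be swapped.
\end{claim}
\begin{cproof}
Write $u=(a,b)$ and $v=(a',b')$ with $b\le b'$.
If $a'\ge a+2$, shift $W_i$ to position $a$, shift $W_j$ to $a+1$, and shift all later wires to positions beyond~$a'$.
Let $W_i$ go straight up to $\beta_u$ and follow the jump to~$\beta_v$, while the other wires go straight up to row~$b'$.
The case $a'\le a-2$ is symmetric, with $W_j$ taking the jump.

Otherwise $b'\ge b+n$.
Shift $W_i$ to position~$a$, let all wires go up to row~$b$, and let $W_i$ follow the jump to~$\beta_v$.
In the next $n-1$ rows, shift the other wires so that $W_j$ and its predecessors lie to the left of~$a'$ and the rest lie to its right.
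Then let these go straight up to row~$b'$.
\end{cproof}

\begin{claim}\label{swapClaim}
The wires $W_i$ and $W_j$ can always be swapped.
\end{claim}
\begin{cproof}
Call the given wiring $\cW$, and let $\cW'$ arise from it by going straight up for $n$ rows.
Let $X$ and $X'$ be the unions of their respective wires.
By Claim~\ref{jumpClaim}, we may assume that neither $\cW$ nor $\cW'$ has a jump.

Put $\Omega:=X\cup\beta_{>y}$.
A \emph{bridge} is an edge of $H[\Omega]$ or a component of $H-\Omega$. It \emph{attaches} to its endvertices or to its neighbours, respectively.
As $\cW$ has no jump, if a bridge attaches to $\beta_u$ and $\beta_v$ with $u,v$ above row $y+n$, then $u$ and $v$ have distance less than~$n$.
Choose infinitely many \emph{boxes}: balls of radius $4n$ that lie above row $y+2n$ and have pairwise distance at least~$n$.
Each bridge attaches to at most one box.

Only finitely many bridges attach to the finite set~$X'$.
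The set $\Sigma:=\beta_{>y}\sm(\beta_{>y+n}\cup X')$ induces a graph with at most $n+1$ components.
No two boxes are joined by bridges to the same component of $H[\Sigma]$, since this would give a jump for~$\cW'$.
Hence some box $Q$, with centre $c$ say, is not joined to $X'\cup\Sigma$ by any bridge.
Thus every bridge that attaches to some $\beta_u$ with $u\in Q$ attaches only to branch sets $\beta_v$ with $\|u-v\|<n$.

Let $J$ be the subgraph of $H$ induced by $\beta(Q)$ and all components of $H-\Omega$ whose neighbourhood lies in~$\beta(Q)$.
Pick a root in the branch set of each corner of~$Q$, and number the roots in cyclic order.
We pick the lower two adjacent to the branch sets directly below them, and the upper two adjacent to the branch sets directly above them.

We verify the assumption of Lemma~\ref{crossLemma} for $K:=H[\beta_c]$. Let $S\se V(J)$ with $|S|\le 3$.
Among the four rings
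\[
R_m:=\{\,u: (m-1)n<\|u-c\|\le mn\,\},\qquad m=1,\dots,4,
\]
choose one for which $\beta(R_m)$ avoids~$S$.
There are four disjoint paths in $Q$ from $R_m$ to the corners of~$Q$, and the branch sets of one of them avoid~$S$.
So the connected set $\beta(R_m)$ lies in a component of $J-S$ that contains a root, and in an infinite component of $H-S$.

Let $I$ consist of the branch sets $\beta_u$ with $\|u-c\|\le(m-1)n$ and of the components of $H-\Omega$ attached to them.
Then $I\se V(J)$ and $N_H(I)\se\beta(R_m)$.
A rootless component of $J-S$ that meets $K$ avoids $\beta(R_m)$, so it lies in~$I$.
Hence it is a component of $H-S$, and not the one that includes~$\beta(R_m)$.
By~\eqref{star}, such components have at most one vertex in total.

So $J$ has a cross.
Starting from~$\cW$, shift $W_i$ and $W_j$ to the leftmost and the rightmost column of~$Q$.
Then let all wires go straight up to the row above~$Q$, except that $W_i$ and $W_j$ traverse $Q$ along the cross.
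\end{cproof}

Start with a single wire, and repeat the following forever.
Go up one row, add a branch set as a new rightmost wire, and swap the new wire past all the others.
Before each swap, shift the two wires concerned to adjacent positions, so that an edge joins them.
In the limit, the wires are the branch sets of a $K_{\aleph_0}$ minor.
\end{proof}

\begin{example}
Proposition~\ref{cliqueFromGrid} fails for 3-connected graphs.
Glue a $K_5$ onto every triangle of the triangular lattice.
The result contains a half-grid with non-planar branch sets, but no $K_6$ minor.
\end{example}

\section{Greedy decompositions of Borel graphs}\label{sec:greedy}

In this section we cut a locally finite Borel graph into minors to which Proposition~\ref{cliqueFromGrid} applies.

From now on we use two standard tools.
The first is the Lusin--Novikov theorem.
It ensures that a construction stays Borel when we quantify over the finite subsets of a component, and when we choose, for each finite set of vertices, one of countably many options.
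The second is~\cite[Lemma~7.3]{KM}: the finite subsets of the components of a Borel graph have a Borel colouring by $\N$ in which distinct sets of the same colour are disjoint.

\subsection{Preparation}

Let $S$ be a finite vertex set in a connected graph~$G$.
A component $C$ of $G-S$ is a \emph{full component of}~$S$ if $N(C)=S$, and $S$ is \emph{tight} if it has at least two full components.
A separation $\{A,B\}$ is \emph{tight} if both $A\sm B$ and $B\sm A$ include a full component of $A\cap B$.
For the rest of this subsection, let $G$ be connected and locally finite.
The next lemma is essentially due to Thomassen and Woess~\cite{TW}.

\begin{lemma}\label{fewTight}
Every vertex $v$ of $G$ lies in only finitely many tight sets of size at most three.
\end{lemma}
\begin{proof}
Otherwise there are such sets $S_1,S_2,\dots$ and a set $U\ni v$ such that $U\subsetneq S_i$ for all $i$ and the sets $S_i\sm U$ are pairwise disjoint.
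For each~$i$, the vertex $v$ has neighbours $a,b$ in distinct full components of~$S_i$, and we may assume that $a,b$ do not depend on~$i$.
There is an $a$--$b$ path in $G-U$, through a vertex of $S_1\sm U$.
This path meets every $S_i\sm U$, which is impossible.
\end{proof}

A \emph{nest} is a nested set $N$ of tight separations of order at most three.
By Lemma~\ref{fewTight}, a finite path meets the separators of only finitely many elements of~$N$.
Hence only finitely many elements of $N$ lie between any two, and every strictly increasing sequence of orientations $(A_i,B_i)$ of elements of $N$ has $\bigcap_i B_i=\emptyset$.
It is well known that $G$ then has a unique tree-decomposition whose tree-edges induce the elements of $N$ bijectively; see~\cite{CHM,EKT}.
A \emph{torso} of $N$ is the subgraph induced by a bag, with all adhesion sets at that bag turned into cliques.
By Lemma~\ref{fewTight}, every vertex lies in only finitely many bags, and all torsos are locally finite.

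\begin{lemma}\label{trace}
Let $H$ be a torso of a nest, and let $S\se V(H)$ be finite.
The components of $H-S$ are the non-empty traces on $V(H)$ of the components of $G-S$.
Such a trace is full in $H$ if and only if the corresponding component is full in~$G$.
\end{lemma}
\begin{proof}
If a path in $G$ has its ends in $H$ and no inner vertex in~$H$, then it is an edge or its ends lie in a common adhesion set. So its ends are adjacent in~$H$.
Conversely, two vertices of an adhesion set are joined by such a path through a full component on the far side.
This translates paths in $G$ to paths in $H$ and back, and both assertions follow.
\end{proof}

In particular, torsos are connected.
Let $\{A,B\}$ be a tight separation of a graph~$H$ whose separator $S$ has size at most three.
A finite connected set $W\supseteq S$ is a \emph{witness} for $\{A,B\}$ if each of $W\cap A$ and $W\cap B$ includes $|S|$ disjoint connected sets that are pairwise adjacent and contain one vertex of $S$ each.
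The following lemma adapts the arguments of~\cite[\S3]{CK} to infinite graphs.

\begin{lemma}\label{noWitness}
If no separation of an infinite connected graph $H$ has a witness, then $H$ is internally 4-connected.
\end{lemma}
\begin{proof}
If $H$ is not 3-connected, let $S$ be a smallest separator. All components of $H-S$ are full.
If $|S|=1$, then $S$ is a witness. If $|S|=2$, then two paths that join the vertices of $S$ through different components form a witness.
So $H$ is 3-connected.

Let $\{A,B\}$ be a separation with $A\sm B\neq\emptyset\neq B\sm A$ whose separator $S$ has size three. It is tight.
If $H[A]$ contains a cycle, then Menger's theorem gives three disjoint paths from $S$ to this cycle, and these lie in~$H[A]$.
Extending them along the cycle gives three sets as in the definition of a witness.
Hence one side, $H[A]$ say, contains no cycle, and so is a tree.

Every $w\in A\sm B$ has degree at least three, and every component of $H[A]-w$ meets~$S$.
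Two such vertices $w$ would yield four disjoint subtrees that meet~$S$.
So there is only one, and $H[A]$ is a claw.
\end{proof}

\subsection{Decomposition}

Let $G$ be a locally finite Borel graph.
A finite-order separation of a component is determined by its separator and by the sides on which the neighbours of the separator lie.
A \emph{Borel nest} is a Borel set $N$ of separations that forms a nest in each component.

Let $Y$ be the set of all pairs $(v,t)$ such that $v$ lies in the bag of the node~$t$.
Such a pair is determined by $v$ and by how $t$ orients the finitely many elements of $N$ whose separator contains~$v$.
So $Y$ is a standard Borel space.
The disjoint union of all torsos is a locally finite Borel graph on~$Y$, the \emph{torso graph} of~$N$.

\begin{theorem}\label{greedy}
Every locally finite Borel graph $G$ has a Borel nest $N$ such that
\begin{enumerate}
\item every torso of $N$ is a minor of~$G$;
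\item every infinite torso of $N$ is internally 4-connected.
\end{enumerate}
\end{theorem}
\begin{proof}
Colour the finite subsets of the components of $G$ as above, and let $c_0,c_1,\dots$ list every colour infinitely often.
We construct Borel nests $\emptyset=N_0\se N_1\se\cdots$.

Let $N_n$ be given.
For every torso $H$ of $N_n$ and every set $W$ of colour $c_n$ that is a witness for some separation of~$H$, choose one such separation.
These choices are indexed by finite vertex sets of the torso graph, so we can make them in a Borel way.

The separations chosen in $H$ are nested.
Indeed, let $\{A,B\}$ and $\{A',B'\}$ be chosen for distinct witnesses $W$ and~$W'$.
As these are disjoint and connected, we may assume that $W'\se B\sm A$ and $W\se A'\sm B'$.
By tightness, $A$ is connected. It avoids $A'\cap B'\se W'$ and meets~$W$.
So $A\se A'\sm B'$, and hence $(A,B)\le(A',B')$.

Thus the chosen separations form a nest of~$H$, and define a tree-decomposition of~$H$.
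Replace the node of $H$ by the tree of this decomposition.
Every old adhesion set at this node is a clique of~$H$, so it lies in one of the new bags. Choose such a bag, and attach the old tree-edge there.
Doing this for all $H$ gives a tree-decomposition of each component of~$G$, and we let $N_{n+1}$ consist of the separations induced by its tree-edges.

The new separations are tight by Lemma~\ref{trace}.
Distinct tree-edges induce distinct separations, because those that stem from $H$ separate $V(H)$ in distinct ways, while all others have $V(H)$ on one side.
So $N_{n+1}$ is a Borel nest, and its torsos are the torsos of the decompositions of the graphs~$H$.

Put $N:=\bigcup_n N_n$, and let $H$ be a torso of~$N$.
Contracting the tree-edges outside $N_n$ sends the node of $H$ to a node for~$N_n$, with torso $H_n$ say.
Then $V(H)\se V(H_n)$ for all~$n$.
Every edge of $H$ is an edge of $H_n$ for all large~$n$, since it lies in $G$ or in the separator of an element of~$N$.

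(i). The graph $H_{n+1}$ is a minor of $H_n$ in which every vertex lies in its own branch set.
To see this, consider the separations $(A,B)$ of $H_n$ at the node of~$H_{n+1}$, oriented so that $V(H_{n+1})\se B$.
For each of them, the witness $W$ provides branch sets in $W\cap A$ that turn $A\cap B$ into a clique. These do not interfere, since the witnesses are disjoint.
Composing these models gives a model of each $H_n$ in~$G$, and for every $v\in V(H)$ the branch set of $v$ grows with~$n$.
The unions of these branch sets form a model of~$H$.

(ii). By Lemma~\ref{noWitness}, it suffices to show that no separation $\{A,B\}$ of $H$ has a witness. Suppose that $W$ is one.
By Lemma~\ref{trace}, applied to $H$ and to~$H_n$, the separation $\{A,B\}$ extends to a tight separation of $H_n$ with the same separator.
For large $n$ we have $H[W]\se H_n$, so $W$ is a witness for this extension.
Hence for every large $n$ such that $W$ has colour~$c_n$, some element of $N_{n+1}\sm N_n$ has its separator in~$W$.
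But only finitely many separations of this component of $G$ have their separator in~$W$.
\end{proof}

\section{Borel graphs without thick ends are treeable}\label{sec:thin}

Until the final proof of this section, $\Gamma$ is a countably infinite connected graph with vertex set $V$ and no half-grid minor. It need not be locally finite.

We view an end $\omega$ as a choice of a component $C(F,\omega)$ of $\Gamma-F$ for every finite $F\se V$, such that $C(F',\omega)\se C(F,\omega)$ whenever $F\se F'$~\cite{DK}.
Its rays are those with a tail in every $C(F,\omega)$.
A vertex \emph{dominates} $\omega$ if it lies in $F\cup C(F,\omega)$ for every~$F$.
A finite set $T$ \emph{cuts off} a set $X$ from $\omega$ if $X$ avoids $C(T,\omega)$.
We use Halin's theorem in this form: a graph in which some end has $m$ disjoint rays for every $m\in\N$ has a half-grid minor; see~\cite{Halin} or~\cite[\S8.2]{Diestel}.

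\subsection{Proof overview}

We first single out a canonical family $\cS$ of finite separators.
Their sizes need not be bounded, but all their pointwise limits are finite (Lemma~\ref{finiteLimit}).
Next we turn these separators into bipartitions of~$V$, called walls.
Infinite degrees make this delicate, as a vertex can lie in infinitely many separators and has to take a side each time.
A recursive rule ensures that only finitely many walls separate two given vertices or cross a given wall (Lemma~\ref{localisation}).

The walls define a median graph with finite hyperplanes.
Finally, we attach a finite subset of $V$ to every vertex of this median graph (Lemma~\ref{anchor}).
This makes the median graphs of all components into one Borel graph, which is treeable by~\cite{CPTT}.

\subsection{Well-linked separators}

The first two lemmas are standard, compare~\cite{GH,Halin}. We include their short proofs.

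\begin{lemma}\label{accumulate}
For every infinite $U\se V$, one of the following holds:
\begin{enumerate}
\item some finite set has infinitely many full components that meet~$U$;
\item there is an end $\omega$ such that every $C(F,\omega)$ contains infinitely many vertices of~$U$.
\end{enumerate}
\end{lemma}
\begin{proof}
If infinitely many components of some $\Gamma-F$ meet~$U$, then infinitely many of these have the same neighbourhood, which gives~(i).
Otherwise exhaust $V$ by finite sets $F_0\se F_1\se\cdots$, and successively choose nested components of the graphs $\Gamma-F_n$ that contain infinitely many vertices of~$U$.
\end{proof}

\begin{lemma}\label{boundedCuts}
Let $\omega$ be an end of~$\Gamma$.
\begin{enumerate}
\item Only finitely many vertices dominate~$\omega$.
\item Every finite set $X$ without such vertices is cut off from $\omega$ by a set disjoint from~$X$.
\item There is $k\in\N$ such that every finite set is cut off from $\omega$ by at most $k$ vertices.
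\end{enumerate}
\end{lemma}
\begin{proof}
(i). No finite set separates two dominating vertices outside it.
From infinitely many dominating vertices we could therefore build a subdivision of~$K_{\aleph_0}$, one path at a time.

(ii). For $x\in X$ pick $F_x$ with $x\notin F_x\cup C(F_x,\omega)$. Then take the neighbourhood of $C(\bigcup_x F_x,\omega)$.

(iii). By (i) we may delete the dominating vertices, and so assume that there are none.
Let $V=\{v_0,v_1,\dots\}$, and let $X_0$ be the given finite set.
Recursively, let $T_n$ be a smallest set disjoint from $X_n$ that cuts off~$X_n$, and put $C_n:=C(T_n,\omega)$ and $X_{n+1}:=X_n\cup T_n\cup\{v_n\}$.
By minimality $T_n=N(C_n)$, and hence $T_{n+1}\cup C_{n+1}\se C_n$.

A finite set that separates $T_n$ from $T_{n+1}$ in $\Gamma[T_n\cup C_n]$ is disjoint from $X_n$ and cuts off~$X_n$.
By Menger's theorem, this graph therefore contains $|T_n|$ disjoint $T_n$--$T_{n+1}$ paths, and these avoid~$C_{n+1}$.
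Concatenating them over all $n$ gives $|T_0|$ disjoint rays of~$\omega$.
By Halin's theorem, $|T_0|$ is bounded independently of~$X_0$.
\end{proof}

Call a set $S\se V$ \emph{well-linked} if every separation $\{A,B\}$ of finite order satisfies
\[
\min\{\,|S\sm A|,\,|S\sm B|\,\}\le|A\cap B|.
\]
Let $\cS$ be the set of all tight well-linked finite sets. These are non-empty, as $\Gamma$ is connected.
A finite set with infinitely many full components lies in~$\cS$, because the minimum above is then zero.

\begin{lemma}\label{finiteLimit}
If a sequence in $\cS$ converges pointwise to $U\se V$, then $U$ is finite.
\end{lemma}
\begin{proof}
The set $U$ is well-linked, since a violation involves only finitely many of its vertices.
Suppose that $U$ is infinite, and apply Lemma~\ref{accumulate}.
In case~(i), some finite-order separation has infinitely many vertices of $U$ strictly on each side.
In case~(ii), take $k$ from Lemma~\ref{boundedCuts}, and let $T$ be a set of size at most $k$ that cuts off $2k+1$ vertices of~$U$.
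With $C:=C(T,\omega)$, the separation $\{V\sm C,\,C\cup T\}$ has more than $k$ vertices of $U$ strictly on each side.
Both cases give a contradiction.
\end{proof}

\begin{lemma}\label{manySeparators}
For every end $\omega$ there are a vertex $x$ and infinitely many $S\in\cS$ such that $C(S,\omega)$ is full and $x$ lies in another full component of~$S$.
\end{lemma}
\begin{proof}
Let $D$ be the finite set of vertices that dominate~$\omega$, and let $x\in C(D,\omega)$.
Given a finite connected set $X$ with $x\in X\se C(D,\omega)$, let $S$ be a smallest set disjoint from $X$ that cuts off~$X$.
By minimality, both $C:=C(S,\omega)$ and the component that includes $X$ are full.

To see that $S$ is well-linked, let $\{A,B\}$ have a finite separator~$T$, with $C(T,\omega)\se B\sm A$ say.
The neighbourhood of $C(S\cup T,\omega)$ cuts off~$X$. It lies in $(S\cap B)\cup(T\cap C)$, which is disjoint from~$X$.
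So $|S|\le|S\cap B|+|T|$, that is, $|S\sm B|\le|T|$.

No single $S$ cuts off all such sets~$X$, because $C(S,\omega)$ meets $C(D,\omega)$.
So we obtain infinitely many sets~$S$.
\end{proof}

\subsection{Walls}

\begin{example}
Join a vertex $a$ to all vertices $v_i$ ($i\in\Z$) of a double ray.
Every set $\{a,v_i\}$ lies in $\cS$ and has a left and a right component.
If $a$ always sides with the left component, then infinitely many of the resulting bipartitions separate $a$ from~$v_0$.
\end{example}

To avoid this, we fix for every non-empty finite $Q\se V$ an ordering $<_Q$ of $V$ of the order type of~$\N$.
Let $S\in\cS$.
For every non-empty $Q\se S$ we define a full component $q_S(Q)$ of $S$, by downward recursion on~$|Q|$.
\begin{itemize}
\item If $Q=S$, take the full component that contains the $<_S$-first vertex lying in any full component.
\item If $Q\neq S$, let $z$ be the $<_Q$-first vertex outside $S$ whose component $D$ in $\Gamma-S$ has a neighbour outside~$Q$. We call $z$ the \emph{guide} of~$Q$.
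Put $q_S(Q):=D$ if $D$ is full, and $q_S(Q):=q_S(Q\cup N(D))$ otherwise.
\end{itemize}
Now assign a full component to every vertex $v$ by
\[
p_S(v):=\begin{cases}
D&\text{if $v$ lies in a full component $D$ of $S$,}\\
q_S(N(D))&\text{if $v$ lies in a component $D$ of $\Gamma-S$ that is not full,}\\
q_S(\{v\})&\text{if $v\in S$.}
\end{cases}
\]
The map $p_S$ is constant on every component of $\Gamma-S$.

\begin{lemma}\label{localisation}
Let $F\se V$ be finite.
For all but finitely many $S\in\cS$ there is a component of $\Gamma-F$ outside which $p_S$ is constant.
\end{lemma}
\begin{proof}
Suppose that $S_1,S_2,\dots$ are distinct counterexamples.
By Lemma~\ref{finiteLimit} we may assume that they converge pointwise to a finite set~$U$, and that $U\subsetneq S_i$ for all~$i$.
The set $S_i\sm U$ and all full components of $S_i$ lie in one component $K_i$ of $\Gamma-U$, and $N(K_i)=U$.
The other components of $\Gamma-U$ are components of $\Gamma-S_i$ that are not full.
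Every component of $\Gamma-S_i$ inside $K_i$ has a neighbour in $S_i\sm U$.

For every non-empty $Q\subsetneq U$, let $z_Q$ be the $<_Q$-first vertex outside $U$ whose component in $\Gamma-U$ has a neighbour outside~$Q$.
Every candidate for the guide of $Q$ with respect to $S_i$ has this property.
Hence $z_Q$ is that guide whenever $z_Q\notin S_i$: its component in $\Gamma-S_i$ either is its component in $\Gamma-U$ or has a neighbour in $S_i\sm U$.
Let $F'$ consist of $F$ and all the vertices~$z_Q$.
After passing to a subsequence, there are two cases.

\emph{Case 1: the $K_i$ are pairwise distinct.}
Then $U\neq\emptyset$.
Choose $S=S_i$ so that $K_i$ avoids~$F'$.
For every non-empty $Q\subsetneq U$, the guide $z_Q$ lies in a component $D$ of $\Gamma-S$ with $N(D)\se U$.
So $q_S(Q)=q_S(Q')$ for some $Q'$ with $Q\subsetneq Q'\se U$, and by induction $q_S(Q)=q_S(U)$.
Hence $p_S$ is constant outside the connected set~$K_i$, which avoids~$F$. This is a contradiction.

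\emph{Case 2: all $K_i$ equal one component~$K$.}
If $U\neq\emptyset$, let $z_U$ be the $<_U$-first vertex of $K$ and add it to~$F'$.
Enlarge $F'$ further so that $F'\cap K$ is non-empty, is connected, and contains a neighbour of every vertex of~$U$.
Choose $S=S_i$ so that $S\sm U$ avoids~$F'$.
Then $F'\cap K$ lies in one component $D^*$ of $\Gamma-S$, we have $U\se N(D^*)$, and $z_Q$ is the guide of $Q$ for every non-empty $Q\se U$.

Let $C^*$ be the value of $p_S$ on~$D^*$.
We claim that $q_S(Q)=C^*$ for every non-empty $Q\se U$.
If $z_Q\in K$, then $z_Q\in D^*$ and $Q\cup N(D^*)=N(D^*)$, so the claim holds whether or not $D^*$ is full.
If $z_Q\notin K$, then $q_S(Q)=q_S(Q')$ with $Q\subsetneq Q'\se U$, and the claim follows by downward induction.

So $p_S$ equals $C^*$ outside $K\sm D^*$.
This set avoids~$F$.
It is also connected: it consists of $S\sm U$ and of components with a neighbour in $S\sm U$, at least one of which is full.
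Again we have a contradiction.
\end{proof}

For $S\in\cS$ and a full component $C$ of~$S$, put $P(S,C):=p_S^{-1}(C)\supseteq C$.
The bipartition $\{P(S,C),\,V\sm P(S,C)\}$ is a \emph{wall}, and we say that it is \emph{defined} by~$S$.
Both its sides are non-empty.
Two walls \emph{cross} if each side of one meets each side of the other.
By Lemmas~\ref{accumulate} and~\ref{manySeparators}, there is at least one wall.

\begin{corollary}\label{wallsFinite}
Any two vertices are separated by only finitely many walls.
Every wall is defined by only finitely many $S\in\cS$, and crosses only finitely many walls.
\end{corollary}
\begin{proof}
By Lemma~\ref{localisation} for $F=\{x,y\}$, only finitely many $S$ satisfy $p_S(x)\neq p_S(y)$. Each of them defines at most two walls that separate $x$ from~$y$.
This gives the first two assertions.

Consider a wall defined by~$S$.
It crosses no wall that has a side inside a component of $\Gamma-S$.
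By Lemma~\ref{localisation} for $F=S$, this accounts for all walls defined by all but finitely many $S'\in\cS$.
For each remaining~$S'$, all but finitely many full components $C'$ of $S'$ avoid $S$ and are not values of~$q_{S'}$.
For these, $P(S',C')=C'$ lies inside a component of $\Gamma-S$ as well.
\end{proof}

An \emph{orientation} chooses one side of every wall so that any two chosen sides meet.
Every vertex $x$ gives an orientation~$o_x$, which chooses the sides that contain~$x$.
Let $M(\Gamma)$ be the graph whose vertices are the orientations that differ from some, and hence every, $o_x$ on only finitely many walls.
Two orientations are adjacent if they differ on exactly one wall $W$, and we then say that $W$ is \emph{at} each of them.

It is a standard fact that $M(\Gamma)$ is a connected median graph, whose hyperplanes are the sets of edges that belong to one wall~\cite{Nica}; see also~\cite{CPTT}.
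These hyperplanes are finite.
Indeed, if $W$ is at~$o$, then for every other wall $o$ chooses a side that meets both sides of~$W$.
This determines $o$ on all walls except $W$ and the finitely many that cross~$W$.

For a wall~$W$, let $S(W)$ be the union of the finitely many sets in $\cS$ that define it.

\begin{lemma}\label{anchor}
For every vertex $o$ of $M(\Gamma)$, some finite set meets $S(W)$ for all walls $W$ at~$o$.
\end{lemma}
\begin{proof}
Otherwise there are walls $W_1,W_2,\dots$ at $o$ for which the sets $S(W_i)$ are pairwise disjoint.
Let $Z_i$ be the side of $W_i$ that $o$ does not choose. We make two observations.
\begin{enumerate}[label=(\alph*)]
\item If a side of a wall other than $W_i$ includes~$Z_i$, then $o$ chooses this side.
\item For every finite~$F$, all but finitely many $Z_i$ lie inside a component of $\Gamma-F$.
\end{enumerate}
Here (a) holds because reversing $W_i$ in $o$ gives an orientation.
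For~(b) we may assume that $F$ contains a vertex~$x$.
For large~$i$, one side of $W_i$ lies inside a component of $\Gamma-F$ by Lemma~\ref{localisation}. This side is $Z_i$ as soon as $o$ and $o_x$ agree on~$W_i$.

Pick a vertex from each~$Z_i$. By~(b) these form an infinite set~$U$, to which we apply Lemma~\ref{accumulate}.

In case~(i), by~(b) some $S\in\cS$ has infinitely many full components $C$ that each include some~$Z_i$.
At most one $W_i$ is defined by~$S$.
By~(a), $o$ therefore chooses $P(S,C)$ for two distinct~$C$. This is impossible, as these sides are disjoint.

In case~(ii), by~(b) every $C(F,\omega)$ includes $Z_i$ for infinitely many~$i$.
By~(a), $o$ chooses $P(S,C(S,\omega))$ for each of the infinitely many sets $S$ from Lemma~\ref{manySeparators}.
None of these sides contains the vertex $x$ from that lemma.
By Corollary~\ref{wallsFinite}, $o$ then differs from $o_x$ on infinitely many walls, a contradiction.
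\end{proof}

\subsection{Proof of Theorem~\ref{mainGrid}}

We use the following two results.

\begin{theorem}[{\cite[Theorem~1.8]{CPTT}}]\label{median}
A Borel graph is treeable if all its components are median graphs with finite hyperplanes.
\end{theorem}

\begin{lemma}[{\cite[Proposition~3.3]{JKL}}]\label{reduction}
Let $G,G'$ be Borel graphs, and let $f\colon V(G)\to V(G')$ be a Borel map such that $x,y$ lie in the same component if and only if $f(x),f(y)$ do.
If $G'$ is treeable, then so is~$G$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{mainGrid}]
Let $G$ be a Borel graph with no half-grid minor, and fix a Borel linear order of its vertices.
This order defines a path on every finite component, so we may assume that all components are infinite.
By the Lusin--Novikov theorem, we can choose the orderings $<_Q$ so that they depend on $Q$ in a Borel way.
Then the families~$\cS$, the maps $p_S$ and the walls of all components are Borel.
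Here we code a wall by the least $S$ that defines it, together with the $<_S$-first vertex that lies in a full component $C$ for which $P(S,C)$ is one of its sides.

Let $\Gamma$ be a component, and let $o$ be a vertex of~$M(\Gamma)$.
By Lemma~\ref{anchor}, we can consider the finite sets of minimum size that meet $S(W)$ for all walls $W$ at~$o$.
They are non-empty, since $M(\Gamma)$ is connected and has more than one vertex.
There are only finitely many of them, since each can be built in a fixed number of steps by picking a vertex from a finite set $S(W)$ that has not yet been met.
Let $r(o)$ be the least vertex in their union.

Code $o$ by $r(o)$ and the finite set of walls on which $o$ differs from~$o_{r(o)}$.
Every $o$ has exactly one code, and the codes form a Borel set.
So the disjoint union of all the graphs $M(\Gamma)$ is a Borel graph.
It is treeable by Theorem~\ref{median}, and Lemma~\ref{reduction} applies to the map $x\mapsto o_x$.
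\end{proof}

\section{From excluded cliques to planar graphs}\label{sec:planar}

To \emph{contract} a Borel graph along a Borel map $f$ with connected fibres is to join two distinct values of $f$ whenever an edge joins their fibres.
The result is a Borel graph, and its components are minors of the original components.

\begin{lemma}\label{retraction}
If a Borel set $Z$ meets every component of a Borel graph, then there is a Borel map from the vertex set onto $Z$ that fixes $Z$ pointwise and has connected fibres.
\end{lemma}
\begin{proof}
Let every vertex outside $Z$ choose a neighbour that is closer to~$Z$, and follow these choices.
\end{proof}

From now on, let $G$ be a locally finite Borel graph with no $K_{\aleph_0}$ minor.
Let $N$ be given by Theorem~\ref{greedy}, and let $Y$ be the vertex set of its torso graph.
The non-planar torsos form a Borel subgraph of the torso graph.

\begin{proposition}\label{nonplanarTreeable}
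The Borel graph formed by the non-planar torsos of $N$ is treeable.
\end{proposition}
\begin{proof}
Adding one colour class at a time, we find a maximal Borel family $\cK$ of disjoint finite connected subsets of $Y$ that induce non-planar graphs.
Every non-planar torso includes a member of~$\cK$.
Apply Lemma~\ref{retraction} with $Z=\bigcup\cK$, and then map each member of $\cK$ to its least vertex.
This gives a Borel map $f$ whose fibres are connected and include one member of $\cK$ each.
Contract along~$f$, and call the result~$G'$.
The fibres may be infinite, so $G'$ need not be locally finite.

Suppose that $G'$ has a half-grid minor.
Then some torso $H$ contains a model of the half-grid whose branch sets are unions of fibres, and so are non-planar.
By Theorem~\ref{greedy}, $H$ is an internally 4-connected minor of~$G$.
So $G$ has a $K_{\aleph_0}$ minor by Proposition~\ref{cliqueFromGrid}, a contradiction.
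Hence $G'$ is treeable by Theorem~\ref{mainGrid}, and Lemma~\ref{reduction} applies to~$f$.
\end{proof}

\begin{lemma}\label{gluing}
If the torso graph has the same components as a planar Borel graph, then so does~$G$.
If the torso graph is treeable, then so is~$G$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be a planar or acyclic Borel graph on $Y$ whose components have the same vertex sets as the torsos.
For every tree-edge~$tt'$, add one edge from $(v,t)$ to $(v,t')$, where $v$ is the least vertex of its adhesion set.
The new edges join the components of $\Lambda$ in the pattern of the decomposition trees, so they lie on no cycle.
Hence the resulting Borel graph $\Lambda^+$ is still planar or acyclic, respectively.
Two pairs $(v,t)$ and $(v',t')$ lie in the same component of $\Lambda^+$ if and only if $v$ and $v'$ lie in the same component of~$G$.

Identify each vertex $v$ of $G$ with one of the pairs $(v,t)$, chosen in a Borel way.
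Contracting $\Lambda^+$ onto this copy of $V(G)$ by Lemma~\ref{retraction} gives the desired graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainClique}]
Keep the planar torsos, replace the others with the trees provided by Proposition~\ref{nonplanarTreeable}, and apply Lemma~\ref{gluing}.
\end{proof}

For Theorem~\ref{mainAccessible} we need its planar case, and we need the torsos to inherit accessibility.

\begin{theorem}[{\cite[Theorem~5.2]{JS}}]\label{planarCase}
Every locally finite planar Borel graph with accessible components is measure treeable.
\end{theorem}

\begin{lemma}\label{accessibleTorsos}
If a component $\Gamma$ of $G$ is accessible, then so is each of its torsos~$H$.
\end{lemma}
\begin{proof}
For every edge $e$ of~$H$, fix a path $P_e$ in $\Gamma$ between its ends with no inner vertex in~$H$, as in the proof of Lemma~\ref{trace}.
Since adhesion sets have size at most three, every edge of $\Gamma$ lies on at most three of these paths. So every vertex lies on only finitely many.
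Hence for every ray of $H$ and every finite $F\se V(\Gamma)$, almost all vertices of the ray lie in one component of $\Gamma-F$.
In this way the ray defines an end of~$\Gamma$.

By Lemma~\ref{trace}, rays from two distinct ends of $H$ define distinct ends of~$\Gamma$.
If a set $E$ of edges separates these ends of~$\Gamma$, then the at most $3|E|$ edges $e$ of $H$ for which $P_e$ uses an edge of $E$ separate the two ends of~$H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainAccessible}]
Let $\mu$ be a Borel probability measure on~$V(G)$, and identify $V(G)$ with a subset of $Y$ as in the proof of Lemma~\ref{gluing}.
By the Feldman--Moore theorem, there is a countable group $\{\gamma_1,\gamma_2,\dots\}$ of Borel automorphisms of $Y$ whose orbits are the sets of pairs that lie over one component of~$G$.
Put $\nu:=\sum_n 2^{-n}(\gamma_n)_*\mu$.
For every $\nu$-null Borel set, the union of the orbits that meet it is $\mu$-null.

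By Lemma~\ref{accessibleTorsos} and Theorem~\ref{planarCase}, the planar torsos are treeable outside a $\nu$-null Borel set.
Discard the $\mu$-null union of the components of $G$ over which this set lies.
The remaining torso graph is treeable by Proposition~\ref{nonplanarTreeable}.
By Lemma~\ref{gluing}, so is the remaining part of~$G$.
\end{proof}

\end{document}
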